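\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the Covering Densities of Crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_k$ be the planar cross with four arms of length $k$. Everett and Hickerson conjectured that its translative covering density is $\frac{4k+1}{3k+2}$, and Loomis confirmed this for $k=2$. We prove the conjectured bound for every $k$, for all coverings in which no two parallel bars overlap. The bound is attained in this class. For arbitrary coverings we obtain the weaker bound $\frac{48k+12}{41k+25}$, so the unrestricted conjecture is not settled here.
\end{abstract}

\section{Introduction}
For a positive integer $k$, put
$$H=\left[-k-\tfrac12,k+\tfrac12\right]\times\left[-\tfrac12,\tfrac12\right],\qquad
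V=\left[-\tfrac12,\tfrac12\right]\times\left[-k-\tfrac12,k+\tfrac12\right].$$
The set $C_k=H\cup V$ is the \emph{cross} with arms of length $k$. Its area is $4k+1$. The translate $C_k+x$ has \emph{center} $x$, \emph{horizontal bar} $H+x$ and \emph{vertical bar} $V+x$. For a locally finite set $X\subset\mathbb{R}^2$, write
$$d(X)=\liminf_{l\to\infty}\frac{\#\left(X\cap[-l,l]^2\right)}{4l^2}.$$
We call $C_k+X$ a \emph{covering} if the crosses centered at the points of $X$ cover the plane. The \emph{translative covering density} $\vartheta_T(C_k)$ is the infimum of $(4k+1)d(X)$ over all coverings.

A covering $C_k+X$ is \emph{transversal} if its horizontal bars have pairwise disjoint interiors and so do its vertical bars. In such a covering, two crosses overlap only where a horizontal bar meets a vertical one. We write $\vartheta_T^*(C_k)$ for the infimum of $(4k+1)d(X)$ over transversal coverings. No periodicity is assumed.

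Crosses are among the most studied non-convex bodies in packing and covering; see Stein's survey \cite{stein}. The cross $C_1$ tiles the plane. Everett and Hickerson \cite{everett} conjectured in 1979 that the upper bound
\begin{equation}\label{conjecture}
\vartheta_T(C_k)\leq\frac{4k+1}{3k+2}
\end{equation}
is always sharp. Loomis \cite{loomis} proved this for $k=2$. Bollob\'as, Janson and Riordan \cite{bollobas} record the general case as open. We will prove the following two results.

\begin{thm}\label{main_thm}
For every positive integer $k$, we have $\vartheta_T^*(C_k)=\frac{4k+1}{3k+2}$.
\end{thm}

\begin{thm}\label{general_thm}
For every positive integer $k$, we have $\vartheta_T(C_k)\geq\frac{48k+12}{41k+25}$.
\end{thm}

These theorems fall short of the full conjecture. By the first, any counterexample must contain overlapping parallel bars. The bound in the second tends to $48/41$, while the conjectured value tends to $4/3$. We are not aware of an earlier lower bound that stays away from $1$ as $k$ grows.

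To prove Theorem \ref{main_thm}, we establish three statements.
\begin{itemize}
\item It is enough to consider coverings whose centers are integer points (Lemma \ref{integer}).
\item There is a transversal covering with $d(X)=1/(3k+2)$ (Lemma \ref{construction}).
\item In a transversal covering with integer centers, every square array of $(2k+1)^2$ integer points contains at least $k$ centers (Lemma \ref{square}).
\end{itemize}
The third statement is the main step. It forces each vertical bar to be crossed by at least $k$ horizontal bars. Its proof combines a count of centers in two rectangles with the Poincar\'e--Miranda theorem. Theorem \ref{general_thm} comes from a separate count of pairs of points (Section \ref{general_section}).

\section{Integer Coverings}
A covering $C_k+X$ is an \emph{integer covering} if $X\subset\mathbb{Z}^2$. Crosses with integer centers cover the plane as soon as they cover $\mathbb{Z}^2$. The passage to integer centers is standard (see \cite{everett,bollobas}). We check that it preserves transversality.

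\begin{lem}\label{integer}
For every covering $C_k+X$ there is an integer covering $C_k+X'$ with $d(X')\leq d(X)$. If the first is transversal, then the second can be chosen transversal.
\end{lem}
\begin{proof}
Since $X$ is countable, we may translate it so that no coordinate of a point of $X$ lies in $\frac12+\mathbb{Z}$. For $x\in X$, let $x'$ be the integer point nearest to $x$, and put $X'=\{x':x\in X\}$. An integer point belongs to $H+x$ if and only if it belongs to $H+x'$, and in that case it is an interior point of $H+x$. The same holds for $V$. Thus $C_k+X'$ is a covering. If $H+x'$ and $H+y'$ overlap, then they share an integer point, so $H+x$ and $H+y$ overlap. Again the same holds for $V$. Finally, every center has moved by less than $1$, so $d(X')\leq d(X)$.
\end{proof}

The next lemma reproves the known bound (\ref{conjecture}) with a covering that is transversal.

\begin{lem}\label{construction}
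There is a transversal integer covering $C_k+X$ with $d(X)=\frac1{3k+2}$.
\end{lem}
\begin{proof}
Let $a=(k,k+1)$ and $b=(2k,-k)$, and put
$$Y=\{(i,-i):0\leq i<k\}+\mathbb{Z}b,\qquad X=Y+\mathbb{Z}a.$$
The lattice $\Lambda=\mathbb{Z}a+\mathbb{Z}b$ has determinant $k(3k+2)$. The set $X$ consists of $k$ cosets of $\Lambda$, distinguished by the first coordinate modulo $k$. Hence $d(X)=1/(3k+2)$. Two centers in the same column differ by a multiple of $2a-b=(0,3k+2)$.

The set $Y$ has exactly one point in each row. The point of $Y+a$ in the row of $(i,-i)$ is $(3k+1+i,-i)$ if $i<k-1$, and $(5k,-i)$ if $i=k-1$. By invariance under $\Lambda$, consecutive centers in any row are at distance $3k+1$ or $4k+1$. So parallel bars do not overlap.

Modulo $\Lambda$, each integer point outside the horizontal bars occurs in the first column of the table below, where $0\leq i<k$.
$$
\begin{array}{llll}
\text{point}&\text{range}&\text{center in its column}&\text{distance}\\ \hline
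(k+j,-i)&i<j<k&(j,-j)+a&k+1+i-j\\
(2k+j,-i)&0\leq j\leq i&(j,-j)+b&k+j-i\\
(3k+j,1-k)&0\leq j<k&(j,-j)+a+b&k-j
\end{array}
$$
Every distance is at most $k$, so these points lie in vertical bars.
\end{proof}

\section{Some Notations}
From now on, points are integer points and intervals are intervals of integers, except for the real parameters in the proof of Lemma \ref{frame}. Let $Q=[-k,k]$, and let $|I|$ denote the number of elements of an interval $I$. Fix an integer covering $C_k+X$. For $R\subset\mathbb{Z}^2$, put $n(R)=\#(X\cap R)$.

\begin{defn}
Row $y$ is \emph{clear over} an interval $I$ if no point of $I\times\{y\}$ lies in a horizontal bar. Equivalently, $n((I+Q)\times\{y\})=0$. Column $x$ is \emph{clear over} an interval $J$ if no point of $\{x\}\times J$ lies in a vertical bar.
\end{defn}

A row or column that is clear over an interval is clear over each of its subintervals.

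\begin{lem}\label{crossing}
If row $y$ is clear over $I$ and column $x$ is clear over $J$, then $(x,y)\notin I\times J$.
\end{lem}
\begin{proof}
Otherwise $(x,y)$ would lie in no bar.
\end{proof}

\begin{lem}\label{strip}
If the covering is transversal, then $n(Q\times J)\leq|J|$ and $n(I\times Q)\leq|I|$ for all intervals $I$ and $J$.
\end{lem}
\begin{proof}
Two centers in $Q\times\{y\}$ would have horizontal bars that both contain $(0,y)$. The argument for columns is the same.
\end{proof}

We will also use the Poincar\'e--Miranda theorem \cite{kulpa} in the following form. Let $u$ and $v$ be continuous real functions on the real square $0\leq\alpha,\beta\leq k$. If
$$u(0,\beta)\leq0\leq u(k,\beta)\quad\text{and}\quad v(\alpha,0)\leq0\leq v(\alpha,k)$$
for all $\alpha$ and $\beta$, then $u$ and $v$ have a common zero.

\section{The Number of Centers in a Square}
Throughout this section, $C_k+X$ is a transversal integer covering. Lemmas \ref{one_row} and \ref{two_rows} remain true when rows and columns are interchanged, and we use both forms.

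\begin{lem}\label{one_row}
Suppose that $n(Q^2)<k$. If $I$ is an interval with $0\in I$ and $|I|\leq k+1$, then some row $y\in Q$ is clear over $I$.
\end{lem}
\begin{proof}
The rectangle $(I+Q)\times Q$ consists of $Q^2$ and $|I|-1$ further columns. By Lemma \ref{strip}, it contains at most $n(Q^2)+|I|-1<2k$ centers. Since it has $2k+1$ rows, one of them contains no center.
\end{proof}

\begin{lem}\label{two_rows}
Suppose that $n(Q^2)<k$. Let $I\subset Q$ be an interval with $|I|\geq k$, and let $s,t\in Q$ with $s\leq0\leq t$. If rows $s$ and $t$ are both clear over $I$, then some column $x\in Q$ is clear over $[s,t]$.
\end{lem}
\begin{proof}
Consider the rectangles
$$R_1=Q\times[s-k,t+k],\qquad R_2=Q\times[t-k,s+k].$$
The first consists of $Q^2$ and $t-s$ further rows. The second has $2k+1-(t-s)$ rows. Lemma \ref{strip} gives
\begin{equation}\label{two_rectangles}
n(R_1)+n(R_2)\leq n(Q^2)+2k+1\leq3k.
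\end{equation}
Assume that no column $x\in Q$ is clear over $[s,t]$. Then each of these $2k+1$ columns contains a center in $R_1$.

Now let $x\in I$. Neither $(x,s)$ nor $(x,t)$ lies in a horizontal bar, so each lies in a vertical bar, whose center is in $R_1$. If the two bars are distinct, then column $x$ contains two centers in $R_1$. If they coincide, then the common center lies in both $R_1$ and $R_2$. In either case, column $x$ contributes at least $2$ to $n(R_1)+n(R_2)$. Therefore
$$n(R_1)+n(R_2)\geq2k+1+|I|\geq3k+1,$$
contrary to (\ref{two_rectangles}).
\end{proof}

\begin{lem}\label{frame}
Suppose that $n(Q^2)<k$. Then there are intervals $I,J\subset Q$, each containing $0$ and having at least $k$ elements, which satisfy all of the following conditions.
\begin{itemize}
\item[$(N)$] Some row $y\in Q$ with $y>\max J$ is clear over $I$.
\item[$(S)$] Some row $y\in Q$ with $y<\min J$ is clear over $I$.
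\item[$(E)$] Some column $x\in Q$ with $x>\max I$ is clear over $J$.
\item[$(W)$] Some column $x\in Q$ with $x<\min I$ is clear over $J$.
\end{itemize}
\end{lem}
\begin{proof}
For a real number $\alpha$ with $0\leq\alpha\leq k$, let
$$I_\alpha=\{i\in\mathbb{Z}:\alpha-k\leq i\leq\alpha\}.$$
Then $0\in I_\alpha\subset Q$, and $|I_\alpha|$ is $k$ or $k+1$. Moreover, $I_{\alpha'}\subset I_\alpha$ whenever $\alpha'$ is sufficiently close to $\alpha$.

Let $U_N,U_S,U_E,U_W$ be the sets of points $(\alpha,\beta)$ in the real square $0\leq\alpha,\beta\leq k$ at which $(I,J)=(I_\alpha,I_\beta)$ satisfies $(N)$, $(S)$, $(E)$, $(W)$, respectively. Each condition persists when $I$ and $J$ shrink, so these sets are open in the square. Since $I_0=[-k,0]$ and $I_k=[0,k]$, they miss the sides $\beta=k$, $\beta=0$, $\alpha=k$, $\alpha=0$, respectively.

Let $\varphi_N$ be the distance to the complement of $U_N$ in the square. This function is continuous, nonnegative, and positive exactly on $U_N$. Define $\varphi_S,\varphi_E,\varphi_W$ in the same way. The functions
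$$u=\varphi_W-\varphi_E,\qquad v=\varphi_S-\varphi_N$$
satisfy the hypotheses of the Poincar\'e--Miranda theorem. Take a common zero $(\alpha,\beta)$, and put $I=I_\alpha$ and $J=I_\beta$. For this pair,
\begin{equation}\label{balance}
(N)\Longleftrightarrow(S)\quad\text{and}\quad(E)\Longleftrightarrow(W).
\end{equation}

By Lemma \ref{one_row}, some row $y\in Q$ is clear over $I$ and some column $x\in Q$ is clear over $J$. By Lemma \ref{crossing}, either $y\notin J$ or $x\notin I$. Thus at least one of the four conditions holds. By (\ref{balance}) and symmetry, we may assume that $(N)$ and $(S)$ hold.

Choose rows $s,t\in Q$, clear over $I$, with $s<\min J$ and $t>\max J$. Lemma \ref{two_rows} gives a column $x'\in Q$ that is clear over $[s,t]$, and hence over $J$. Applying Lemma \ref{crossing} to row $t$ and this column, we get $x'\notin I$. So $(E)$ or $(W)$ holds, and by (\ref{balance}) both do.
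\end{proof}

\begin{lem}\label{square}
For every $z\in\mathbb{Z}^2$, we have $n(z+Q^2)\geq k$.
\end{lem}
\begin{proof}
After translating, we may take $z=(0,0)$. Assume that $n(Q^2)<k$, and let $I$ and $J$ be given by Lemma \ref{frame}. Among the rows in $Q$ that are clear over $I$, let $s$ be the lowest and $t$ the highest. Among the columns in $Q$ that are clear over $J$, let $p$ be the leftmost and $q$ the rightmost. Then $J\subset[s,t]$ and $I\subset[p,q]$.

By Lemma \ref{two_rows}, some column $x\in Q$ is clear over $[s,t]$. It is also clear over $J$, so $x\in[p,q]$. In the same way, some row $y\in Q$ is clear over $[p,q]$. It is also clear over $I$, so $y\in[s,t]$. This contradicts Lemma \ref{crossing}.
\end{proof}

\section{Coverings with Overlapping Bars}\label{general_section}
In this section we drop transversality and work on the torus $(\mathbb{Z}/M\mathbb{Z})^2$, where $M>4k+1$. Suppose that it is covered by $m$ crosses with distinct centers. Let $f(p)$ be the number of horizontal bars that contain the point $p$, and put
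$$Z=\{p:f(p)=0\},\qquad z=\#Z,\qquad w=\sum_p\,(f(p)-1)_+,$$
where $t_+=\max\{t,0\}$. With $1_Z$ denoting the indicator function of $Z$, we have
\begin{equation}\label{split}
f=1-1_Z+(f-1)_+.
\end{equation}
Summing over the torus gives
\begin{equation}\label{area}
M^2=(2k+1)m+z-w.
\end{equation}
We estimate in two ways the number
$$P=\#\{(p,i):p\in Z,\ i\in Q,\ p+(i,0)\in Z\}.$$

\begin{lem}\label{pairs_lower}
$P\geq(2k+1)z-k(k+1)m+\frac{k+1}{2}w$.
\end{lem}
\begin{proof}
For a center $c$, let $\delta(c)$ be the distance to the next center on its right in the same row, with $\delta(c)=M$ if $c$ is alone in its row. The horizontal bars cover $\sum_c\min\{\delta(c),2k+1\}$ points. Hence
$$w=\sum_c\,(2k+1-\delta(c))_+.$$
Each term is at most $2k$, so at least $w/(2k)$ centers have $\delta(c)\leq2k$.

In the rows that contain centers, the maximal horizontal runs of points of $Z$ correspond to the centers with $\delta(c)>2k+1$. There are therefore at most $m-w/(2k)$ such runs. For a fixed run and a fixed $i$, at most $|i|$ of its points $p$ satisfy $p+(i,0)\notin Z$. A row without centers lies entirely in $Z$. Since $\sum_{i\in Q}|i|=k(k+1)$, we obtain
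$$P\geq(2k+1)z-k(k+1)\left(m-\frac{w}{2k}\right),$$
which is the stated inequality.
\end{proof}

\begin{lem}\label{pairs_upper}
$P\leq(2k+1)z-\frac{z^2}{2m}+2kw$.
\end{lem}
\begin{proof}
Fix $p\in Z$. Every point $p+(i,0)\in Z$ with $i\in Q$ lies in a vertical bar centered in $p+Q^2$, and different values of $i$ give different centers. The square $p+Q^2$ contains exactly $\sum_{j\in Q}f(p+(0,j))$ centers. Summing over $p\in Z$ and using (\ref{split}), we get
$$P\leq(2k+1)z-P'+2kw,$$
where
$$P'=\#\{(p,j):p\in Z,\ j\in Q,\ p+(0,j)\in Z\}.$$
Here we used that a point with $f\geq2$ is not in $Z$, so it equals $p+(0,j)$ for at most $2k$ pairs $(p,j)\in Z\times Q$.

Every point of $Z$ lies on one of the $2m$ upper or lower arms of the crosses. Assign it to one such arm. Two points on the same arm are at vertical distance less than $k$. By the Cauchy--Schwarz inequality, $P'\geq z^2/(2m)$.
\end{proof}

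\begin{lem}\label{torus}
$M^2\leq\frac{41k+25}{12}\,m$.
\end{lem}
\begin{proof}
Put $\zeta=z/m$. Lemmas \ref{pairs_lower} and \ref{pairs_upper} give
$$(3k-1)\frac wm\geq\zeta^2-2k(k+1).$$
For $k\geq1$ we have $\frac{2k(k+1)}{3k-1}\leq\frac{2k+4}{3}$. Consequently,
\begin{align*}
\frac{z-w}{m}&\leq\zeta-\frac{\zeta^2}{3k-1}+\frac{2k(k+1)}{3k-1}\\
&\leq\frac{3k-1}{4}+\frac{2k+4}{3}=\frac{17k+13}{12}.
\end{align*}
The lemma now follows from (\ref{area}).
\end{proof}

\section{Proof of Main Theorems}
By Lemma \ref{integer}, both lower bounds need only be proved for an integer covering $C_k+X$. For a positive integer $l$, let $X_l=X\cap[-l-k,l+k]^2$. Every cross that meets $[-l,l]^2$ has its center in $X_l$.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Suppose that the covering is transversal, and let $c\in X$. By Lemma \ref{square}, the square $c+Q^2$ contains at least $k$ centers, counting $c$ itself. By transversality, they lie in distinct rows. Their horizontal bars therefore contain at least $k$ of the $2k+1$ points of $V+c$. Thus at most $k+1$ points of $V+c$ lie outside all horizontal bars.

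Count first the points of $[-l,l]^2$ that lie in horizontal bars, and then the remaining points. This gives
$$(2l+1)^2\leq(2k+1)\,\#X_l+(k+1)\,\#X_l=(3k+2)\,\#X_l.$$
Letting $l\to\infty$, we obtain $d(X)\geq1/(3k+2)$. By Lemma \ref{construction}, equality is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general_thm}]
Let the covering be arbitrary, and put $M=2l+1$ with $l>2k$. Reducing $X_l$ modulo $M$ and discarding repeated centers gives a covering of the torus by at most $\#X_l$ crosses. By Lemma \ref{torus},
$$(2l+1)^2\leq\frac{41k+25}{12}\,\#X_l.$$
Letting $l\to\infty$, we conclude that $(4k+1)d(X)\geq\frac{48k+12}{41k+25}$.
\end{proof}

\end{document}
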